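# HJB EQUATIONS FOR SINGULARLY CONTROLLED DIFFUSIONS: SHARP CONDITIONS FOR UNIQUENESS

Claude

*Autonomous unpublished manuscript*

A diffusion is to be kept in a compact set $\mathcal W\subset\mathbb R^d$ by a singular control, at a discounted cost that may have either sign. For convex $\mathcal W$ and Lipschitz coefficients, Atar, Budhiraja and Williams proved that the value function is a constrained viscosity solution of the dynamic programming equation (DPE), and that it is the only one exactly when the Hamiltonian $\mathcal H$ of the gradient constraint takes a negative value. We determine how much regularity this theorem needs. Let the drift be continuous, let $\partial\mathcal W$ be locally a graph with modulus of continuity $\rho$, and let the diffusion coefficient have modulus $\omega$. For $d\ge2$ the theorem holds for all such data if and only if
$$\liminf_{r\downarrow0}\omega(\rho(r))^2/r=0,$$
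and for $d=1$ if and only if $\int_0^1\omega(r)^{-2}dr=\infty$. A nondegenerate diffusion in a Lipschitz domain needs no condition on $\omega$.

We also characterize the value function in cases where uniqueness fails. If $\inf\mathcal H<0$, it is the smallest supersolution, for every compact $\mathcal W$ and all continuous coefficients. If $\inf\mathcal H=0$ and $\mathcal W$ is convex, it is given by the unique solution of an HJB equation of lower dimension, again under sharp conditions on $\omega$.

**1. Introduction.** We consider a state process $W$ and a control process $U$ related by
$$W_t=w_0+\int_0^t\vartheta(W_s)\,ds+\int_0^t\sigma(W_s)\,dZ_s+GU_t\in\mathcal W,\qquad t\ge0.\tag{1.1}$$
Here $Z$ is a $k$-dimensional Brownian motion, $G$ is a $d\times p$ matrix, and the increments of $U$ lie in a closed convex cone $\mathcal U\subset\mathbb R^p$. Given $\alpha>0$ and $\kappa\in\mathbb R^p$, the value $V(w_0)$ is the infimum of
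$$J(w_0,U)\doteq\mathbb E\Big[\int_0^\infty e^{-\alpha s}g(W_s)\,ds+\int_{[0,\infty)}e^{-\alpha s}\,d(\kappa\cdot U_s)\Big].\tag{1.2}$$
Put $\Gamma=\sigma\sigma'$, $\mathcal Lf=-\frac12\operatorname{trace}(\Gamma D^2f)-\vartheta\cdot Df$ and
$$\mathcal H(q)=\sup\{-Gu\cdot q-\kappa\cdot u:u\in\mathcal U,\ |Gu|=1\}.\tag{1.3}$$
Atar, Budhiraja and Williams [2] studied this problem under the conditions
$$G\mathcal U=\mathbb R^d,\qquad\mathcal H(0)<\infty,\tag{1.4}$$
with $\mathcal W$ a convex body and $\vartheta,\sigma$ Lipschitz. Their Theorem 2.1 states that $V$ solves
$$((\mathcal L+\alpha)\psi-g)\vee\mathcal H(D\psi)=0\tag{1.5}$$
with the state constraint boundary condition of Soner [18], and that the solution is unique if and only if
$$\inf_q\mathcal H(q)<0.\tag{1.6}$$

Our main result (Theorem 2.1) gives the exact range of this statement in terms of moduli of continuity. Solvability holds for all continuous coefficients and all domains with continuous boundary. For $d\ge2$, the uniqueness criterion holds for all data with boundary modulus $\rho$ and diffusion modulus $\omega$ if and only if
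$$\liminf_{r\downarrow0}\frac{\omega(\rho(r))^2}{r}=0.\tag{1.7}$$
For $d=1$ the exact condition is
$$\int_0^1\frac{dr}{\omega(r)^2}=\infty.\tag{1.8}$$
Thus, for Hölder data in dimension $d\ge2$, the product of the two exponents must exceed $1/2$. At $1/2$ uniqueness can fail, both for $\sigma\in C^{0,1/2}$ on a ball and for linear $\sigma$ on a domain with a quadratic cusp.

Two further results identify $V$ when (1.5) has several solutions. Theorem 2.2 shows that under (1.6) it is the smallest supersolution, whatever the compact set $\mathcal W$. Under a no arbitrage condition the same holds without controllability. Theorem 3.1 treats the case where (1.6) fails, for which [2] gives no characterization of $V$ by an equation.

The closest earlier result is that of [2], whose comparison theorem also allows Lipschitz domains. Related equations are studied on cones in [1], with regime switching in [19] and with controlled reflection in [4]. Uniformly elliptic Dirichlet problems with gradient constraints are treated in [13, 14]. Control representations of extremal solutions to uniformly elliptic Dirichlet problems are obtained in [9]. It is known from Ishii and Lions [15] that Lipschitz continuity of a solution lets one use Hölder exponents above $1/2$ in comparison arguments. Condition (1.8), the penalty that exploits it, and the use of radial square root diffusions as counterexamples come from the work of Yamada and Watanabe on stochastic equations [21]. We know of no earlier result that gives the joint threshold (1.7).

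Our route to solvability differs from that of [2]. We represent $V$ by smooth subsolutions and apply a Perron argument, so no dynamic programming principle for the constrained problem is needed. Such representations go back to Fleming and Vermes [10]; for singular control, see the linear programming results of [17, 20]. We prove ours by a variant of Krylov's shaking of the coefficients [16], followed by a compactness argument in which time is stretched at jumps, as in [5]. The comparison proof uses Soner's inward shift at two scales: the shift has size $\rho(\varepsilon)$, while the variables are doubled at scale $\varepsilon$.

Section 2 contains the setting and the main result, and Section 3 the reduced equation. Solvability, uniqueness and sharpness are proved in Sections 4, 5 and 6. Two analytic lemmas are deferred to the Appendix.

We write $B_r(x)$ for an open ball, $A^o$ for the interior of $A$, $|M|$ for the Frobenius norm of a matrix and $|U|_t$ for total variation on $[0,t]$. The constant $C$ may change from line to line. By convention, $U_{0-}=0$, $W_{0-}=w_0$, $\inf\varnothing=\infty$ and $\sup\varnothing=-\infty$. A *modulus* is a continuous, strictly increasing, concave function on $[0,\infty)$ that vanishes at $0$.

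**2. Setting and main result.** Throughout, $\mathcal W$ is nonempty and compact, and $\vartheta,\sigma,g$ are continuous on $\mathcal W$. For $w\in\mathcal W$ and $u\in\mathcal U$, let $\ell(w,u)$ be the infimum of the lengths of Lipschitz paths $\gamma$ from $0$ to $u$ that have increments in $\mathcal U$ and satisfy $w+G\gamma(\cdot)\in\mathcal W$. By the Arzelà–Ascoli theorem, $\ell$ is lower semicontinuous.

DEFINITION 2.1. An admissible control $U\in\mathcal A(w_0)$ is an adapted, right-continuous process of locally bounded variation, with $U_0$ and all increments in $\mathcal U$. It is defined on a filtered probability space that satisfies the usual conditions and carries a Brownian motion $Z$ and an adapted process $W$. Almost surely, (1.1) holds and
$$\sum_{0\le s\le t}\ell(W_{s-},\Delta U_s)<\infty,\qquad t\ge0.\tag{2.1}$$
We set $V(w_0)=\inf_{U\in\mathcal A(w_0)}J(w_0,U)$.

Condition (2.1) says that jumps travel inside $\mathcal W$. For convex $\mathcal W$ it is automatic, since the summands equal $|\Delta U_s|$, and $V$ is then the value function of [2]. In general some such condition is needed for $V$ to satisfy a local equation. For instance, let $\mathcal W=[0,1]\cup[2,3]$, $\vartheta=\sigma=0$, $\alpha=1$ and $g=10\cdot1_{[2,3]}$, and let each displacement cost its length. With unrestricted jumps the value is $w-1$ on $[2,3]$, which is not a supersolution at $w=2$.

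DEFINITION 2.2. A *subsolution* of (1.5) is a function $\psi\in C(\mathcal W)$ such that
$$(\mathcal L\varphi(w)+\alpha\psi(w)-g(w))\vee\mathcal H(D\varphi(w))\le0$$
whenever $\varphi\in C^2(\mathbb R^d)$ and $\psi-\varphi$ has a local maximum at $w\in\mathcal W^o$. A *supersolution* is a lower semicontinuous $\psi:\mathcal W\to(-\infty,\infty]$ that satisfies the reverse inequality at every finite local minimum of $\psi-\varphi$ on $\mathcal W$. A *constrained viscosity solution* is a function with both properties.

We say that $\mathcal W$ *has modulus $\rho$ at* $\xi\in\mathcal W$ if there are $\eta\in\mathbb R^d$ and $a>0$ with
$$\overline{B_\varepsilon(w+\rho(\varepsilon)\eta)}\subset\mathcal W^o,\qquad w\in\mathcal W\cap\overline{B_a(\xi)},\quad0<\varepsilon\le a.\tag{2.2}$$
This holds at interior points, with $\eta=0$, and wherever $\mathcal W$ is locally the epigraph of a function with modulus $C\rho$. Convex bodies and closures of bounded Lipschitz domains have modulus $\rho(r)=r$ everywhere, and this modulus implies every other. We say that $\mathcal W$ has *continuous boundary* if it has some modulus at each point. Similarly, $\sigma$ *has modulus $\omega$ at* $\xi$ if $|\sigma(x)-\sigma(y)|\le C\omega(|x-y|)$ for $x,y\in\mathcal W$ near $\xi$.

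For $\delta\ge0$, let
$$\mathcal S_\delta\doteq\{\varphi\in C^2(\mathbb R^d):(\mathcal L+\alpha)\varphi\le g\text{ and }\mathcal H(D\varphi)\le\delta\text{ on }\mathcal W\},\qquad S_\delta\doteq\sup_{\varphi\in\mathcal S_\delta}\varphi|_{\mathcal W}.\tag{2.3}$$

THEOREM 2.1. *Assume (1.4), and let $\mathcal W$ have continuous boundary.*

(i) *Solvability. $V$ is a constrained viscosity solution of (1.5), and $V=\lim_{\delta\downarrow0}S_\delta$.*

(ii) *Uniqueness. Suppose that at each $\xi\in\mathcal W$ there are moduli $\rho$ of $\mathcal W$ and $\omega$ of $\sigma$ for which one of the following holds:*

- (a) *condition (1.7);*
- (b) *$d=1$ and condition (1.8);*
- (c) *$\rho(r)=r$ and $\Gamma(\xi)$ is nonsingular.*

*Then $V$ is the largest subsolution. It is the only constrained viscosity solution if and only if (1.6) holds.*

(iii) *Sharpness. Let $\rho,\omega$ be moduli that violate (1.7) if $d\ge2$, or (1.8) if $d=1$. For any $\mathcal U,G,\kappa,\alpha$ satisfying (1.4), there are $\mathcal W$ and $\sigma$ with these moduli at every point, and a Lipschitz $g$, such that (1.5) with $\vartheta=0$ has more than one constrained viscosity solution. If $\rho(r)=r$, then $\mathcal W$ can be taken convex.*

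Part (iii) concerns classes of data and is not a criterion for an individual $\sigma$. In particular, we do not know whether $\rho(r)=r$ is needed in (c).

THEOREM 2.2. *Let $\mathcal W$ be any compact set. Assume either (1.4) and (1.6), or*
$$\mathcal U\text{ contains no line, and }\{u\in\mathcal U:Gu=0,\ \kappa\cdot u\le0\}=\{0\}.\tag{2.4}$$
*Then $V=S_0$, and $V$ is the smallest supersolution of (1.5).*

The second requirement in (2.4) is the no arbitrage condition of [2]. In Theorem 2.2, $V$ may take the value $+\infty$.

PROOF OF THEOREM 2.1. Part (i) and Theorem 2.2 are proved in Section 4, and part (iii) in Section 6. For (ii), let $\psi$ be a subsolution and $0<\delta\le1$. By Lemmas 4.1 and A.1, $S_\delta$ is a continuous supersolution of (1.5) with $\mathcal H-\delta$ in place of $\mathcal H$. Theorem 5.1 gives $\psi\le S_\delta$, so $\psi\le V$ by (i). Under (1.6), uniqueness now follows from Theorem 2.2. If (1.6) fails, every continuous function is a supersolution, so $V-1$ is a second solution. □

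We next normalize the data. Assume (1.4) and let
$$\bar\kappa(x)\doteq\inf\{\kappa\cdot u:u\in\mathcal U,\ Gu=x\}.$$
By [2], Lemma A.1, $\kappa\cdot u\ge-C|Gu|$ on $\mathcal U$. Hence $\bar\kappa$ is finite and sublinear, and $\mathcal H(q)=\max_{|e|=1}\{-q\cdot e-\bar\kappa(e)\}$ is convex, $1$-Lipschitz and coercive. By the Hahn–Banach theorem, the compact convex set
$$K\doteq\{\mathcal H\le0\}=\{q:Gu\cdot q+\kappa\cdot u\ge0\text{ for all }u\in\mathcal U\}\tag{2.5}$$
is nonempty, and $\bar\kappa(x)=\max_{q\in K}(-q\cdot x)$. Also $K^o=\{\mathcal H<0\}$.

Take $q_0$ in the relative interior of $K$. Let $f(w)=q_0\cdot w-C$, with $C$ so large that $(\mathcal L+\alpha)f\le g$. Itô's formula gives
$$J(w_0,U)-f(w_0)=\mathbb E\int_{[0,\infty)}e^{-\alpha s}\big[(g-(\mathcal L+\alpha)f)(W_s)\,ds+(\kappa+G'q_0)\cdot dU_s\big].$$
Both terms on the right are nonnegative, so the same computation shows that (1.2) is well defined. Replacing $(g,\kappa)$ by $(g-(\mathcal L+\alpha)f,\kappa+G'q_0)$ subtracts $f$ from $V$, from $S_\delta$ and from all sub- and supersolutions. We therefore assume from now on that
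$$g\ge0,\qquad\kappa\cdot u\ge0\text{ on }\mathcal U,\qquad0\text{ is in the relative interior of }K.\tag{2.6}$$

The same reduction is available under (2.4). If $\mathcal U\ne\{0\}$, it has a compact convex base, whose image under $u\mapsto(Gu,\kappa\cdot u)$ misses the ray $\{0\}\times(-\infty,0]$. Separation gives $(q,t)$ with $t\ge0$ and $Gu\cdot q+t\kappa\cdot u>0$ on the base. By compactness we may take $t>0$, and we use $q_0=q/t$. After normalization, $\kappa\cdot u\ge c_0|u|$ on $\mathcal U$ for some $c_0>0$. In particular $\mathcal H(0)<0$, and (2.5) remains valid.

**3. Costless round trips and Brownian networks.** In this section (1.4) holds and $\mathcal W$ is convex with nonempty interior. Let $E$ be the linear span of $K$ and $P$ the orthogonal projection onto $E$. Then
$$E^\perp=\{x:\bar\kappa(x)+\bar\kappa(-x)=0\},$$
so (1.6) fails exactly when some nontrivial round trip has infimal cost zero. The component of the state in $E^\perp$ should then be viewed as a control. Accordingly, let $\mathcal X=P\mathcal W$. For $x\in\mathcal X$, $q\in E$ and a symmetric operator $A$ on $E$, define
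$$F(x,r,q,A)\doteq\max_{w\in\mathcal W:\,Pw=x}\big\{\alpha r-\vartheta(w)\cdot q-\tfrac12\operatorname{trace}(\Gamma(w)PAP)-g(w)\big\},\tag{3.1}$$
$$\mathcal H_*(q)\doteq\sup\{-q\cdot e-\bar\kappa(e):e\in E,\ |e|=1\}.$$
Since $\bar\kappa=\bar\kappa\circ P$, we have $\{\mathcal H_*\le0\}=K$, and (2.6) gives $\mathcal H_*(0)<0$. The reduced equation is
$$F(x,\psi,D\psi,D^2\psi)\vee\mathcal H_*(D\psi)=0\quad\text{on }\mathcal X.\tag{3.2}$$
It is understood as in Definition 2.2, with interiors taken in $E$. Under (1.6) it coincides with (1.5).

THEOREM 3.1. *Let $\sigma$ have modulus $\omega$ at every point. Assume $\liminf_{r\downarrow0}\omega(r)^2/r=0$ if $\dim E\ge2$, and (1.8) if $\dim E=1$. Then $V=V_*\circ P$, where $V_*$ is the unique constrained viscosity solution of (3.2). For every modulus that violates the stated condition, uniqueness fails for some $\mathcal W,\vartheta,\sigma,g$.*

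PROOF. By Theorem 2.1(i) and Lemma A.1, $V$ and $S_0$ are subsolutions. They are therefore locally Lipschitz in $\mathcal W^o$, with gradients in $K\subset E$ almost everywhere. By convexity and continuity, $V=V_*\circ P$ and $S_0=S_*\circ P$ for some $V_*,S_*\in C(\mathcal X)$.

Suppose that $V_*-\varphi$ has a local maximum at $x\in\mathcal X^o=P(\mathcal W^o)$. Then $\varphi\circ P$ tests $V$ at every point of $\mathcal W^o$ over $x$, and these points are dense in the fiber over $x$. Hence $V_*$ is a subsolution of (3.2).

Suppose that $S_*-\varphi$ has a strict global minimum, equal to $0$, at $x\in\mathcal X$, and that $\mathcal H_*(D\varphi(x))<0$. Then $D(\varphi\circ P)\in K$ near the fiber over $x$, and Lemma 4.1 gives $F\ge0$ at $x$. Hence $S_*$ is a supersolution of (3.2).

Now let $\psi$ be any subsolution and $v$ any continuous supersolution of (3.2). If $E=\{0\}$, then $\alpha\psi\le\min g\le\alpha v$. Otherwise, let $0<\beta<1$ and $\delta=(1-\beta)|\mathcal H_*(0)|$. Since $g\ge0$ and $\mathcal H_*$ is convex, $\beta\psi$ is a subsolution of $F\vee(\mathcal H_*+\delta)=0$. Theorem 5.1 gives $\beta\psi\le v$. Thus $\psi\le v$ in both cases.

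This proves uniqueness and $V_*\le S_*$. Proposition 4.1 gives $S_*\le V_*$, so $V_*$ is a solution. For the last assertion, take the product of the example of Section 6 in $E$ with a cube in $E^\perp$, with data that depend only on $Pw$. □

EXAMPLE 3.1. In Example 2.1(a) of [2], $\mathcal W=[0,1]$, $\vartheta=\sigma=g=0$, $\alpha=1$ and $\mathcal H(q)=|q+\kappa_0|$ with $\kappa_0>0$. All the functions $-\kappa_0w-c$, $c\ge0$, solve (1.5). Here $E=\{0\}$ and the normalized running cost is $\kappa_0w$. Equation (3.2) reads $V_*=0$, and so selects the value function $-\kappa_0w$.

The singular control problems obtained from generalized Brownian networks in [12] have convex $\mathcal W$ and constant $\sigma$. Their value functions are characterized in [2], Theorem 3.1, under a no arbitrage assumption. The theorem above characterizes the value function of any problem of that form under (1.4) alone.

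**4. Smooth subsolutions and solvability.** The first three results of this section use only the sign conditions in (2.6). They need neither controllability nor any regularity of $\mathcal W$.

PROPOSITION 4.1. *One has $S_0\le V$. If $S_1$ is bounded, then $\lim_{\delta\downarrow0}S_\delta\le V$.*

PROOF. Let $\varphi\in\mathcal S_\delta$. On $\mathcal W$,
$$-Gu\cdot D\varphi\le\kappa\cdot u+\delta|G||u|,\qquad u\in\mathcal U.\tag{4.1}$$
Let $U\in\mathcal A(w_0)$ have continuous part $U^c$. The density $dU^c/d|U^c|$ lies in $\mathcal U$, so (4.1) applies to it. Integrating (4.1) along the paths in the definition of $\ell$ gives
$$\varphi(W_{t-})-\varphi(W_t)\le\kappa\cdot\Delta U_t+\delta|G|\,\ell(W_{t-},\Delta U_t).$$
Let $R_t=|U^c|_t+\sum_{s\le t}\ell(W_{s-},\Delta U_s)$ and $\tau_m=m\wedge\inf\{t:R_t>m\}$. Then $R_{\tau_m-}\le m$, and $\tau_m\to\infty$ by (2.1). Itô's formula on $[0,\tau_m)$ and (2.6) yield
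$$\varphi(w_0)\le J(w_0,U)+\delta|G|m+\Big(\max_{\mathcal W}\varphi^+\Big)\mathbb Ee^{-\alpha\tau_m}.$$
For $\delta=0$, let $m\to\infty$. For the second assertion, take the supremum over $\varphi$, let $\delta\to0$, and then let $m\to\infty$. □

For $\delta>0$, let
$$Q_\delta\doteq\{q:Gu\cdot q+\kappa\cdot u\ge-2\delta|u|\text{ for all }u\in\mathcal U\}.$$
Let $T_\delta$ be the supremum of all $\varphi\in C^2(\mathbb R^d)$ with $(\mathcal L+\alpha)\varphi\le g$ and $D\varphi\in Q_\delta$ on $\mathcal W$.

PROPOSITION 4.2. *For every $\delta>0$, $V\le T_\delta$ on $\mathcal W$.*

PROOF. *Step 1: an unconstrained problem.* On Wiener space, consider progressively measurable pairs $(y,u)$ with values in $\mathcal W\times\mathcal U$ and $\mathbb E\int_0^\infty e^{-\alpha t}|u_t|\,dt<\infty$. For $x\in\mathbb R^d$, put
$$X_t=x+\int_0^t(\vartheta(y_s)+Gu_s)\,ds+\int_0^t\sigma(y_s)\,dZ_s.$$
Let $v_n(x)$ be the infimum of $\mathbb E\int_0^\infty e^{-\alpha t}f_n(X_t,y_t,u_t)\,dt$, where
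$$f_n(x,y,u)=g(y)+\kappa\cdot u+\delta|u|+n(1+|u|)(|x-y|\wedge1).$$
Taking $u=0$ shows that $v_n$ is bounded. A control that is $1$-optimal for some starting point therefore satisfies $\mathbb E\int e^{-\alpha t}|u_t|\,dt\le C$, with $C$ depending only on $n$, $\delta$ and the data. Since $X-x$ does not depend on $x$, the costs of all such controls are uniformly Lipschitz in $x$. In particular, $v_n$ is Lipschitz.

For constant $(y,u)$ and $t>0$,
$$v_n(x)\le\mathbb E\Big[\int_0^te^{-\alpha s}f_n(X_s,y,u)\,ds+e^{-\alpha t}v_n(X_t)\Big].\tag{4.2}$$
To see this, partition $\mathbb R^d$ into small cubes. After time $t$, use a nearly optimal control for the center of the cube containing $X_t$, driven by $Z_{t+\cdot}-Z_t$. The uniform Lipschitz bound controls the error.

Let $\varphi$ be a mollification of $v_n$ at scale $\varepsilon$. By translation invariance, $\varphi$ satisfies (4.2) with $f_n$ increased by $n\varepsilon(1+|u|)$. Take $y=x\in\mathcal W$, apply Itô's formula, divide by $t$ and let $t\to0$. This gives
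$$(\mathcal L+\alpha)\varphi(x)-Gu\cdot D\varphi(x)\le g(x)+\kappa\cdot u+\delta|u|+n\varepsilon(1+|u|).$$
The choice $u=0$ gives $(\mathcal L+\alpha)\varphi\le g+n\varepsilon$. Letting $u\to\infty$ along rays gives $D\varphi\in Q_\delta$ when $n\varepsilon\le\delta$. Hence $\varphi-n\varepsilon/\alpha\le T_\delta$, and letting $\varepsilon\to0$ we obtain $v_n\le T_\delta$ on $\mathcal W$.

*Step 2: passage to the limit.* Assume $T_\delta(w_0)<\infty$. Let $(y^n,u^n)$ be $1/n$-optimal for $v_n(w_0)$, with state $X^n$. Then, with $C$ independent of $n$,
$$\mathbb E\int_0^\infty e^{-\alpha t}|u^n_t|\,dt\le C,\qquad\mathbb E\int_0^\infty e^{-\alpha t}(1+|u^n_t|)(|X^n_t-y^n_t|\wedge1)\,dt\le\frac Cn.\tag{4.3}$$
Extend $\vartheta,\sigma,g$ to bounded, uniformly continuous functions on $\mathbb R^d$. By (4.3), replacing $y^n$ by $X^n$ in time integrals of these functions causes errors that vanish in $L^1$.

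Put $U^n_t=\int_0^tu^n_s\,ds$ and $N^n=X^n-w_0-GU^n$. Let $\nu^n$ be the family of $2p$ measures $(u^n_i)^\pm dt$ on $[0,\infty)$, and let $\lambda^n$ be their sum. The laws of $(Z,N^n,\nu^n)$ are tight, with the locally uniform topology on paths and the vague topology on measures. Passing to a subsequence and using Skorohod's representation, we may assume that copies $(Z^n,N^n,\nu^n)$ converge a.s. to $(Z,N,\nu)$. Write $\lambda=\lim\lambda^n$ and $\varrho=\operatorname{dist}(\cdot,\mathcal W)\wedge1$. By (4.3), we may also assume that
$$\int_0^\infty e^{-\alpha t}\varrho(X^n_t)\,(dt+d|U^n|_t)\to0\quad\text{a.s.}\tag{4.4}$$

Define $U_i(t)=(\nu_i^+-\nu_i^-)[0,t]$ and $W=w_0+N+GU$. Then $(U^n_t,X^n_t)\to(U_t,W_t)$ whenever $\lambda\{t\}=0$. By right continuity, $U_0$ and the increments of $U$ lie in $\mathcal U$, and by (4.4), $W_t\in\mathcal W$ for all $t$.

Let $A_y$ be the generator of the process $(\vartheta(y)t+\sigma(y)Z_t,Z_t)$. For $f\in C_c^2(\mathbb R^{d+k})$, the process $f(N^n_t,Z_t)-\int_0^tA_{y^n_s}f(N^n_s,Z_s)\,ds$ is a martingale on the original space. Replace $y^n$ by $X^n$, and test its increments against bounded continuous functions of $(Z,N^n,U^n)$ at finitely many earlier times. Choose these times outside the countable set where $\mathbb P(\lambda\{t\}>0)>0$. By bounded convergence,
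$$f(N_t,Z_t)-\int_0^tA_{W_s}f(N_s,Z_s)\,ds$$
is a martingale for the usual augmentation of the filtration of $(Z,N,U)$. Hence $Z$ is a Brownian motion for that filtration, and $N-\int\vartheta(W)\,ds-\int\sigma(W)\,dZ$ is a continuous local martingale with zero quadratic variation. This proves (1.1).

The nonnegative measures $d(\kappa\cdot U^n)$ converge vaguely to $d(\kappa\cdot U)$. Fatou's lemma therefore gives
$$J(w_0,U)\le\liminf_nv_n(w_0)\le T_\delta(w_0).$$

*Step 3: the jumps.* It remains to check (2.1). Fix a sample point and a time $t$ with $\Delta U_t\ne0$. A diagonal argument gives $a_n\le t<b_n$, both tending to $t$, such that
$$U^n_{a_n}\to U_{t-},\qquad U^n_{b_n}\to U_t,\qquad\lambda^n[a_n,b_n]\to\lambda\{t\}.$$
Parametrize $U^n-U^n_{a_n}$ on $[a_n,b_n]$ at constant speed $l_n$ over $[0,1]$, and call the result $\gamma_n$. We have $|\Delta U_t|\le\liminf l_n\le\limsup l_n\le\lambda\{t\}$. A subsequence of $\gamma_n$ converges uniformly to a Lipschitz path $\gamma$ from $0$ to $\Delta U_t$, with increments in $\mathcal U$ and length at most $\lambda\{t\}$.

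Since $N^n\to N$ locally uniformly and $N$ is continuous, (4.4) gives
$$l_n\int_0^1\varrho(W_{t-}+G\gamma_n(s))\,ds\to0.$$
Thus $W_{t-}+G\gamma$ stays in $\mathcal W$, and $\ell(W_{t-},\Delta U_t)\le\lambda\{t\}$. The sum in (2.1) is at most $\lambda[0,t]<\infty$. □

LEMMA 4.1. *Let $\delta\ge0$. Let $\varphi\in C^2(\mathbb R^d)$ satisfy $\varphi\le S_\delta$ on $\mathcal W$, with nonempty contact set $\Sigma=\{\varphi=S_\delta\}$. If $\mathcal H(D\varphi)\le\delta$ near $\Sigma$, then $(\mathcal L+\alpha)\varphi\ge g$ at some point of $\Sigma$. In particular, $S_\delta$ is a supersolution of (1.5) with $\mathcal H-\delta$ in place of $\mathcal H$.*

PROOF. For $\varepsilon>0$, take a convex $h\in C^2(\mathbb R)$ with $h(s)=s^+-\varepsilon$ for $|s|\ge\varepsilon$. Convexity gives $0\le h'\le1$, $h(s)\ge s^+-\varepsilon$ and $h(s)-sh'(s)\le h(0)\le0$. Let $M=M_\varepsilon(\varphi_1,\varphi_2)\doteq\varphi_2+h(\varphi_1-\varphi_2)$ and $\theta=h'(\varphi_1-\varphi_2)$. Then $M\ge(\varphi_1\vee\varphi_2)-\varepsilon$, and
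$$DM=\theta D\varphi_1+(1-\theta)D\varphi_2,\qquad(\mathcal L+\alpha)M\le\theta(\mathcal L+\alpha)\varphi_1+(1-\theta)(\mathcal L+\alpha)\varphi_2.$$
So $M$ satisfies the inequalities in (2.3) wherever both $\varphi_1$ and $\varphi_2$ do.

Suppose that $(\mathcal L+\alpha)\varphi<g$ on $\Sigma$. Since $S_\delta$ is lower semicontinuous, $\Sigma$ is compact. There are a relatively open $O\supset\Sigma$ and $\varepsilon>0$ such that $\varphi+2\varepsilon$ satisfies the inequalities in (2.3) on $O$, and $S_\delta>\varphi+4\varepsilon$ on $\mathcal W\setminus O$. By compactness and the preceding paragraph, some $\chi\in\mathcal S_\delta$ exceeds $\varphi+3\varepsilon$ on $\mathcal W\setminus O$.

The function $M_\varepsilon(\varphi+2\varepsilon,\chi)$ equals $\chi-\varepsilon$ near $\mathcal W\setminus O$, so it belongs to $\mathcal S_\delta$. On $\Sigma$ it is at least $S_\delta+\varepsilon$, a contradiction. The last assertion follows because it suffices to test at strict global minima. □

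Under (1.4), the sets $Q_\delta$ are compact, as one sees by choosing $u$ with $Gu=\pm e_i$. They decrease to $K$, so
$$\text{every neighborhood of }K\text{ contains }Q_\delta\text{ for small }\delta.\tag{4.5}$$

PROOF OF THEOREM 2.2. Fix $0<\beta<1$. For small $\delta$ we have $\beta Q_\delta\subset K$. Under (1.4) and (1.6) this follows from (4.5) and $0\in K^o$. Under (2.4) it holds once $2\beta\delta\le(1-\beta)c_0$. Since $g\ge0$, it follows that $\beta T_\delta\le S_0$. Propositions 4.1 and 4.2 give $\beta V\le S_0\le V$. Hence $V=S_0$, which is a supersolution by Lemma 4.1.

Let $v\not\equiv\infty$ be a supersolution and let $\varphi\in\mathcal S_0$. At a minimum point of $v-\beta\varphi$ we have $\mathcal H(\beta D\varphi)<0$, and therefore
$$\alpha v+\beta\mathcal L\varphi\ge g\ge\beta(\mathcal L+\alpha)\varphi.$$
Thus $v\ge\beta\varphi$ on $\mathcal W$, and so $v\ge S_0$. □

PROOF OF THEOREM 2.1(i). By (4.5) and Proposition 4.2, $V\le S_\delta$ for every $\delta>0$. By Lemma A.1, the functions $S_\delta$, $\delta\le1$, are uniformly bounded and equicontinuous, and $S_\delta$ is a subsolution for $\mathcal H-\delta$. Proposition 4.1 then shows that $S_\delta\to V$ uniformly. By stability under uniform limits, $V$ is a subsolution. It is a supersolution by Theorem 2.2 if (1.6) holds, and trivially otherwise. □

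**5. Uniqueness.** One comparison theorem serves both (1.5) and (3.2). Fix $\delta>0$ and consider two settings.

- (A) The hypotheses of Theorem 2.1(ii) hold. We put $E=\mathbb R^d$, $P=I$, $\mathcal X=\mathcal W$ and $H=\mathcal H$.
- (B) The hypotheses of Theorem 3.1 hold, with $E\ne\{0\}$, $P$ and $\mathcal X$ as in Section 3. We put $H=\mathcal H_*+\delta$ and $\rho(r)=r$.

In both settings, $F$ is given by (3.1), $H$ is $1$-Lipschitz and $\{H\le0\}\subset K$. Fix $L>\max_{q\in K}|q|$.

THEOREM 5.1. *In either setting, let $\psi$ be a subsolution of $F\vee H=0$ and let $v$ be a continuous supersolution of $F\vee(H-\delta)=0$. Then $\psi\le v$ on $\mathcal X$.*

We first isolate the doubling of variables. Fix $\xi\in\mathcal X$ and write $\mathcal X_r=\mathcal X\cap\overline{B_r(\xi)}$.

LEMMA 5.1. *Let $B\subset E$ be a closed ball with $\mathcal X_r+B^o\subset\mathcal X^o$. Let $\phi,\chi\in C^2(E)$, and let the outward normal derivative of $\phi$ exceed $L$ on $\partial B$. Suppose that $(y,z)$ maximizes*
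$$\Phi(y,z)=\psi(y+z)-\phi(z)+\chi(y)-v(y)$$
*over $\mathcal X_r\times B$, and that $|y-\xi|<r$ and $|D\chi(y)|<\delta$. Then $z\in B^o$. Moreover, there is $w\in\mathcal W$ with $Pw=y$ such that, for every $w'\in\mathcal W^o$ with $Pw'=y+z$,*
$$\begin{aligned}\alpha(\psi(y+z)-v(y))\le{}&\mathcal L(\chi\circ P)(w)+|g(w')-g(w)|+L|\vartheta(w')-\vartheta(w)|\\&+|D^2\phi(z)|\,|\sigma(w')-\sigma(w)|^2.\end{aligned}\tag{5.1}$$

PROOF. The gradient constraint makes $\psi$ $L$-Lipschitz on $y+B$ (see the Appendix), so $z\notin\partial B$. Hence, with $x=y+z$, the pair $(x,y)$ is a local maximum point of $\psi(x)-(v-\chi)(y)-\phi(x-y)$ on $\mathcal X^o\times\mathcal X$.

Put $q=D\phi(z)$ and $A=D^2\phi(z)$. By [8], Theorem 3.2, for each $\mu>0$ there are $X,Y$ such that $(q,X)\in\overline J^{2,+}\psi(x)$, $(q,Y)\in\overline J^{2,-}_{\mathcal X}(v-\chi)(y)$ and
$$e\cdot Xe-f\cdot Yf\le(e-f)\cdot(A+2\mu A^2)(e-f),\qquad e,f\in E.\tag{5.2}$$
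Choose $\mu$ so that the right side is at most $2|A||e-f|^2$.

For $x_n$ near $x$, the point $w'+x_n-x$ lies in $\mathcal W$ over $x_n$. The subsolution inequality therefore passes to the closed jet, and gives $H(q)\le0$ and
$$\alpha\psi(x)-\vartheta(w')\cdot q-\tfrac12\operatorname{trace}(\Gamma(w')PXP)-g(w')\le0.$$
In particular, $|q|\le L$ and $H(q+D\chi(y))<\delta$. Since $F$ is upper semicontinuous, the supersolution inequality gives a point $w$ over $y$ with
$$\alpha v(y)-\vartheta(w)\cdot q-\tfrac12\operatorname{trace}(\Gamma(w)PYP)+\mathcal L(\chi\circ P)(w)-g(w)\ge0.$$
Subtract these inequalities, and apply (5.2) to the columns of $P\sigma(w')$ and $P\sigma(w)$. □

PROOF OF THEOREM 5.1. Suppose that $\psi-v$ has a maximum $m>0$ at $\xi$. We reach a contradiction in each of four cases. Only the first two are needed in setting (B).

*Case 1: (1.7) holds.* There are $a>0$ and $\eta\in E$ with the following property for small $\varepsilon$. If $w\in\mathcal W$, $Pw\in\mathcal X_a$ and $z\in B\doteq\overline{B_\varepsilon(\rho(\varepsilon)\eta)}\subset E$, then
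$$\text{some }w'\in\mathcal W^o\text{ satisfies }Pw'=Pw+z\text{ and }|w'-w|\le C\rho(\varepsilon).\tag{5.3}$$
In setting (A) this is (2.2), since $\varepsilon\le C\rho(\varepsilon)$. In setting (B), choose $\overline{B_{2a}(w_*)}\subset\mathcal W^o$, put $\eta=(Pw_*-\xi)/a$ and $t=\varepsilon/a$, and take
$$w'=(1-t)w+t\big(w_*+Pw-\xi+t^{-1}(z-\varepsilon\eta)\big).$$

Apply Lemma 5.1 with $r=a$, $\chi(y)=-|y-\xi|^4$ and
$$\phi(z)=\frac L\varepsilon|z-\rho(\varepsilon)\eta|^2.\tag{5.4}$$
As $\varepsilon\to0$, $\Phi$ differs from $(\psi-v+\chi)(y)$ by $o(1)$, uniformly. So the maximizers satisfy $y\to\xi$, and the lemma applies for small $\varepsilon$. By (5.1), (5.3) and the concavity of $\omega$,
$$\alpha m\le o(1)+C\,\omega(\rho(\varepsilon))^2/\varepsilon.$$
This contradicts (1.7).

*Case 2: $\dim E=1$ and (1.8) holds.* Here $\mathcal X$ is a finite union of nondegenerate intervals, and the components of $\mathcal W$ are convex. Orient $E$ so that the component over $\xi$ has an interior point $w_*$ with $Pw_*>\xi$. Let $a$ and $\varepsilon$ be small. If $Pw\in\mathcal X_a$ and $0<z<\varepsilon$, the segment from $w$ to $w_*$ contains a point $w'\in\mathcal W^o$ with $Pw'=Pw+z$ and $|w'-w|\le Cz$.

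Take $B=[0,\varepsilon]$ and define $\phi$ by
$$\phi(0)=0,\qquad\phi'(0)=-2L,\qquad\phi''(z)=\varepsilon(\omega(|z|)+s)^{-2}.$$
By (1.8), we can choose $s>0$ so that $\phi'(\varepsilon)=2L$. Then $|\phi|\le2L\varepsilon$ on $B$. With $\chi$ and $r$ as in Case 1, we again have $y\to\xi$, and (5.1) gives $\alpha m\le o(1)+C\varepsilon$. This is a contradiction.

*Case 3: condition (c) holds and $\xi\in\partial\mathcal W$.* We use a barrier as in Hopf's lemma. For small $s$, the ball $\overline{B_s(\xi-s\eta)}$ does not meet $\mathcal W$, since otherwise (2.2) would put $\xi$ in $\mathcal W^o$. In particular, $|\eta|>1$.

Let $\zeta(x)=\mu\exp(-\lambda|x+\eta|^2)$. Choose $\lambda$ so large that $\operatorname{trace}(\Gamma(\xi)D^2\zeta(x))>0$ when $|x+\eta|\ge1$. Then choose $\mu>0$ so small that $|D\zeta|<\delta$. Put $\chi(y)=s\zeta((y-\xi)/s)$ and $r=3|\eta|s$. There is $c_1>0$ such that, for all small $s$,
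$$\mathcal L\chi\le-c_1/s\ \text{ on }\mathcal X_r,\qquad\chi(y)\le\chi(\xi)-c_1s\ \text{ if }|y-\xi|=r.$$

Take $B$ and $\phi$ as in Case 1, with $\varepsilon=\theta s$. For $(y,z)\in\mathcal X_r\times B$, the segment $(y,y+z]$ lies in $\mathcal W^o$ by (2.2). Hence
$$|\psi(y+z)-\phi(z)-\psi(y)|\le c_2\varepsilon,\qquad c_2=L(|\eta|+2).$$
Fix $\theta>0$ with $2c_2\theta<c_1$. Comparison with $y=\xi$ shows that every maximizer of $\Phi$ has $|y-\xi|<r$. Now (5.1) gives
$$-C\le-\frac{c_1}s+\frac{C\omega(s)^2}{s},$$
with $C$ independent of $s$. This is false for small $s$.

*Case 4: condition (c) holds and $\xi\in\mathcal W^o$.* Let $\varphi_\gamma$ be the functions given by Lemma A.2 on a small closed ball about $\xi$. As $\gamma\to0$, the minimum points $y_\gamma$ of $v-\varphi_\gamma+|\cdot-\xi|^4$ on this ball tend to $\xi$. For small $\gamma$, the gradient of the test function at $y_\gamma$ satisfies $\mathcal H<\delta$. Thus, at $y_\gamma$,
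$$\alpha v+\mathcal L\varphi_\gamma+o(1)\ge g\ge(\mathcal L+\alpha)\varphi_\gamma-\gamma.$$
In the limit, $\alpha m\le0$. □

**6. Sharpness.** We prove Theorem 2.1(iii). If (1.6) fails, $V-1$ is a second solution for any data, so assume (1.6). Then $0\in K^o$.

LEMMA 6.1. *Let $\mathcal W\ni0$ have continuous boundary, and let $\sigma(0)=0$, $\vartheta=0$ and $g(x)=\alpha|x|$. Suppose that $f\in C(\mathcal W)$ satisfies $0\le f(x)\le C|x|$, and that for some $c_1>0$,*
$$|Df|\le C,\qquad\mathcal Lf\le-c_1\qquad\text{in }\mathcal W^o$$
*in the viscosity sense. Then (1.5) has a constrained viscosity solution other than $V$.*

PROOF. The zero control shows that $V(0)=0$. For small $\gamma>0$, the function $\gamma(f+c_1/\alpha)$ is a subsolution and is positive at $0$. Let $\overline S$ be the supremum of all subsolutions. By Lemma A.1 it is a subsolution, and $\overline S(0)>V(0)$.

Suppose that $\overline S$ is not a supersolution. Then $\overline S-\varphi$ has a strict global minimum $0$ at some $w$, for a test function with $(\mathcal L+\alpha)\varphi<g$ and $\mathcal H(D\varphi)<0$ at $w$. For small $\varepsilon>0$, the function $\overline S\vee(\varphi+\varepsilon)$ is a subsolution that exceeds $\overline S$ at $w$. This is impossible. □

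PROOF OF THEOREM 2.1(iii). It suffices to construct $\mathcal W$, $\sigma$ and $f$ as in Lemma 6.1. We give $\sigma$ one nonzero column.

For $d=1$, take
$$\mathcal W=[0,1],\qquad\sigma=\omega,\qquad f(x)=\int_0^x\int_0^y\omega(r)^{-2}\,dr\,dy.$$
Since (1.8) fails, $f$ is Lipschitz, and $\mathcal Lf=-1/2$ on $(0,1)$.

Let $d\ge2$. Since (1.7) fails, $\omega(\rho(r))^2\ge c_1r$ on $[0,1]$ for some $c_1>0$. The function $b=\rho^{-1}$ is convex, and it is Lipschitz on $[0,\rho(2)]$. Write $x=(x_1,\tilde x)$ and put
$$\mathcal W=\{x:\rho(|\tilde x|)\le x_1\le\rho(1)\},\qquad\sigma(x)=\omega(x_1)e_2,\qquad f(x)=\frac{x_2^2}{b(x_1)},\quad f(0)=0.$$
Moduli are subadditive, so $\sigma$ has modulus $\omega$, and $\mathcal W$ has modulus $\rho$ at $0$. Elsewhere its boundary is Lipschitz. If $\rho(r)=r$, then $\mathcal W$ is a truncated convex cone.

On $\mathcal W$ we have $|x_2|\le b(x_1)$. Hence $0\le f\le|x_2|$, and $f$ is locally Lipschitz in $\mathcal W^o$ with $|Df|\le2+\operatorname{Lip}(b)$. If $f-\varphi$ has a local maximum at $x\in\mathcal W^o$, then $\partial_{22}\varphi(x)\ge2/b(x_1)$. Therefore
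$$\mathcal L\varphi(x)\le-\frac{\omega(x_1)^2}{b(x_1)}\le-c_1.\qquad\square$$

EXAMPLE 6.1. Uniqueness can also fail on a smooth convex domain. Let $\mathcal W$ be the closed unit ball, $k=d\ge2$ and $\sigma(x)=|x|^{1/2}I$. The function $f(x)=|x|$ satisfies $\mathcal Lf=-(d-1)/2$ away from $0$, and no smooth function touches it from above at $0$. So Lemma 6.1 applies.

## APPENDIX

We assume (1.4) here. A standard fact about coercive first order inequalities ([3], Chapter II) is used throughout the paper. A continuous viscosity subsolution of $H(D\psi)\le0$ in an open set, with $\{H\le0\}$ compact, is locally Lipschitz and satisfies the inequality almost everywhere. Along segments in that set, its Lipschitz constant is at most $\max\{|q|:H(q)\le0\}$.

LEMMA A.1. *Let $\mathcal W$ have continuous boundary. The subsolutions of (1.5) with $\mathcal H-\delta$ in place of $\mathcal H$, $0\le\delta\le1$, form an equicontinuous family that is uniformly bounded above. For fixed $\delta$, the supremum of any nonempty set of them is again such a subsolution.*

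PROOF. Let $\psi$ be such a subsolution and let $L_1>\max\{|q|:\mathcal H(q)\le1\}$. By compactness it suffices to work in one of the neighborhoods in (2.2). Take $w,w'$ there with $0<\varepsilon=|w-w'|\le a$. The polygon through
$$w,\qquad w+\rho(\varepsilon)\eta,\qquad w'+\rho(\varepsilon)\eta,\qquad w'$$
lies in $\mathcal W^o$, except perhaps for its endpoints. Hence $|\psi(w)-\psi(w')|\le L_1(2|\eta|\rho(\varepsilon)+\varepsilon)$.

Next put $z=w+\rho(a)\eta$. The maximum of $\psi(x)-2L_1|x-z|^2/a$ over $\overline{B_a(z)}$ is attained at an interior point $x$. There the subsolution inequality gives $\psi(x)\le C$, with $C$ independent of $\psi$ and $w$. Thus $\psi(w)\le C+L_1(a+|\eta|\rho(a))$. A supremum of such subsolutions is therefore continuous, and it is a subsolution by [8], Lemma 4.2. □

LEMMA A.2. *Let $\psi$ be a subsolution of (1.5). Let $O'\Subset O\Subset\mathcal W^o$ be open balls, with $\Gamma$ nonsingular on $\overline O$. For each $\gamma>0$ there is a function $\varphi_\gamma$, of class $C^2$ near $\overline{O'}$, such that on $\overline{O'}$*
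$$|\varphi_\gamma-\psi|\le\gamma,\qquad(\mathcal L+\alpha)\varphi_\gamma\le g+\gamma,\qquad\mathcal H(D\varphi_\gamma)\le\gamma.$$

PROOF. *Step 1: smoothing strong subsolutions* (compare [7]). Suppose that $h\in W^{2,2d}_{\rm loc}(O)$, $f\in C(O)$ and $\mathcal Lh\le f$ a.e. We claim that on any smaller closed ball, $h$ is a $C^1$ limit of $C^2$ functions $h_n$ with $\mathcal Lh_n\le f+o(1)$ uniformly.

Let $\hat h_n$ be mollifications of $h$. On an intermediate closed ball, the continuous functions $(\mathcal L\hat h_n-f)^+$ tend to $0$ in $L^{2d}$, so they have smooth majorants $f_n\to0$ in $L^{2d}$. Let $\mathcal M^-$ be Pucci's minimal operator with the ellipticity constants of $\Gamma/2$. On that ball, the equation $\mathcal M^-(D^2k_n)=f_n$ with zero boundary values has a classical solution, whose interior $W^{2,2d}$ norms are at most $C\|f_n\|_{L^{2d}}$ ([6], Chapters 3 and 7–9). Hence $k_n\to0$ in $C^1_{\rm loc}$, and $h_n=\hat h_n+k_n$ proves the claim.

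*Step 2: resolvents.* For $0<r\le1$, the problem
$$(\mathcal L+\alpha)h_r+r^{-2}(h_r-\psi)=g\ \text{ in }O,\qquad h_r=\psi\ \text{ on }\partial O\tag{A.1}$$
has a solution in $W^{2,2d}_{\rm loc}(O)\cap C(\overline O)$ ([11], Corollary 9.18).

Suppose that $\psi-h_r$ has a positive maximum at $x_0\in O$. Apply Step 1 to $-h_r$, and test $\psi$ with the resulting approximations of $h_r$ plus $|x-x_0|^4$. In the limit, $(\alpha+r^{-2})(\psi-h_r)(x_0)\le0$, a contradiction. Thus $h_r\ge\psi$, and so $(\mathcal L+\alpha)h_r\le g$ a.e.

For $x_0\in O$, the function $\psi(x_0)+L(r^2+|x-x_0|^2)^{1/2}+Mr$ is at least $\psi+Mr$ on $\overline O$, and its Hessian is bounded by $C/r$. It is therefore a supersolution of (A.1) for a large $M$ independent of $r$ and $x_0$. The maximum principle for strong solutions ([11], Theorem 9.1) gives $0\le h_r-\psi\le Cr$.

*Step 3: the gradient.* Take any sequences $r\to0$ and $x_r\to x_*$ in $\overline{O'}$. Put
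$$\tilde h_r(x)=\frac{h_r(x_r+rx)-\psi(x_r)}r,\qquad\tilde\psi_r(x)=\frac{\psi(x_r+rx)-\psi(x_r)}r.$$
With coefficients evaluated at $x_r+rx$,
$$\tilde h_r-\tfrac12\operatorname{trace}(\Gamma D^2\tilde h_r)-r\vartheta\cdot D\tilde h_r=\tilde\psi_r+O(r).$$
Along a subsequence, $\tilde\psi_r$ converges locally uniformly to a Lipschitz function $\tilde\psi$. Since $K$ is closed and convex, $D\tilde\psi\in K$ a.e. By the interior $W^{2,2d}$ estimate ([11], Theorem 9.11), we may also assume that $\tilde h_r\to\tilde h$ in $C^1_{\rm loc}$ and weakly in $W^{2,2d}_{\rm loc}$.

The limit has linear growth and solves $\tilde h-\frac12\operatorname{trace}(\Gamma(x_*)D^2\tilde h)=\tilde\psi$ on $\mathbb R^d$. By the Fourier transform this equation has only one tempered solution, so
$$\tilde h(x)=\mathbb E\int_0^\infty e^{-t}\tilde\psi(x+\sigma(x_*)Z_t)\,dt.$$
Hence $D\tilde h(0)\in K$. As $D\tilde h_r(0)=Dh_r(x_r)$, we conclude that $\limsup_{r\to0}\max_{\overline{O'}}\mathcal H(Dh_r)\le0$. Fix a small $r$ and apply Step 1 to $h_r$, with $f=g-\alpha h_r$. □
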